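\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Price of Determinism in Admission Control and\\
Online Set Cover with Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Azar and Gutner gave randomized algorithms for preemptive admission
control with the objective of minimizing rejections. In a network with $m$
edges and maximum capacity $c$, their competitive ratios are
$O(\log m\log c)$ for unit costs and $O(\log^2(mc))$ for general costs. They
asked whether the randomness can be removed. The best deterministic ratios
known were $O(\sqrt m)$ and $c+1$.

We show that the answer depends on the costs. For unit costs we give a
deterministic $O(\log m\log c)$-competitive algorithm. For general costs we
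give a deterministic $O(\log m\log c\log(mc))$-competitive algorithm, and we
prove that a third logarithmic factor is necessary: for
$\log^9m\le c\le m$, every deterministic algorithm has ratio
$\Omega(\log^2m\log c/(\log\log m)^3)$. Thus weighted admission control
cannot be derandomized without loss, and in this range its deterministic ratio
is determined up to $\log\log m$ factors.

For online set cover with repetitions, with $m$ sets and $n$ elements, there
is no such loss. We give a deterministic $O(\log m\log n)$-competitive
algorithm for general costs that meets every demand in full. This ratio was
known only for randomized and bicriteria algorithms. Our algorithms are not
claimed to run in polynomial time, and the lower bound holds regardless of
running time.
\end{abstract}

\section{Introduction}

A network that is meant to serve nearly all of its traffic should be judged by
the requests it turns away. Blum, Kalai and Kleinberg \cite{BKK} introduced
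this objective for online admission control. Alon, Azar and Gutner \cite{AAG}
obtained polylogarithmic competitive ratios for it using randomization, and
the first open problem in their paper is whether their algorithm can be
derandomized. The question matters when the traffic can react to earlier
rejections, since a guarantee against an oblivious adversary then no longer
applies. In this paper we answer it for algorithms with unrestricted
computation.

\medskip\noindent\textbf{The admission control problem.}
The following are given.
\begin{itemize}
\item A directed graph with $m$ edges, known in advance. Edge $e$ has a
positive integer capacity $c_e$, and $c$ is the largest capacity.
\item A sequence of requests, revealed one at a time. Request $i$ is a simple
path with a cost $p_i>0$.
\end{itemize}
After each arrival, at most $c_e$ accepted requests may use each edge $e$. The
algorithm may reject the new request or preempt earlier ones, and every
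rejection is final. It pays the total cost of the rejected requests. It is
$\rho$-competitive if it always pays at most $\rho$ times the offline optimum.
The problem is \emph{unweighted} if all costs are $1$.

\medskip\noindent\textbf{Previous results for admission control.}
Deterministic algorithms with ratios $O(\sqrt m)$ and $c+1$ appear in
\cite{BKK}, and we know of no later deterministic improvement. The randomized
algorithms of \cite{AAG} have ratio $O(\log m\log c)$ in the unweighted case
and $O(\log^2(mc))$ in the weighted case.

\medskip\noindent\textbf{The online set cover with repetitions problem.}
A family of $m$ subsets of a ground set of $n$ elements is known in advance,
together with a nonnegative cost for each set. Elements are requested online.
An element that has been requested $r$ times must lie in $r$ distinct chosen
sets, and the goal is to minimize the cost of the chosen sets. This problem
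reduces to admission control \cite{AAG}.

\medskip\noindent\textbf{Previous results for online set cover.}
Without repetitions, Alon, Awerbuch, Azar, Buchbinder and Naor \cite{AAABN}
gave a deterministic $O(\log m\log n)$-competitive algorithm. They also proved
a deterministic lower bound of $\Omega(\log m\log n/(\log\log m+\log\log n))$,
for unit costs and a wide range of $m$ and $n$. For randomized algorithms,
Feige and Korman (see \cite{Kor}) proved a lower bound of
$\Omega(\log m\log n)$ for polynomial time under a complexity assumption.
Unconditional bounds were recently found by Doron-Arad and Naor \cite{DN} and
by Levin \cite{Lev}.

With repetitions, randomized algorithms were given in \cite{AAG} and by Berman
and DasGupta \cite{BD}. Gupta and Nagarajan \cite{GN} gave a randomized
algorithm for general covering integer programs. The deterministic
$O(\log m\log n)$-competitive algorithm of \cite{AAG} is bicriteria: it covers
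an element only $(1-\epsilon)r$ times, for a constant $\epsilon>0$. The
obstacle to exact coverage is that a demand of $r$ amounts to a very large
number of ordinary covering constraints, one for each choice of $r-1$ sets to
disregard. The potential function of \cite{AAABN} needs a term for each of
them.

\medskip\noindent\textbf{Our results.}
We prove the following bounds for deterministic algorithms. Throughout,
$m,n,c\ge2$.
\begin{itemize}
\item Unweighted admission control has ratio $O(\log m\log c)$
(Theorem~\ref{thm:unit}).
\item Weighted admission control has ratio $O(\log m\log c\log(mc))$
(Theorem~\ref{thm:weighted}).
\item Weighted set cover with repetitions has ratio $O(\log m\log n)$
(Theorem~\ref{thm:cover}).
\item Weighted admission control has ratio
$\Omega(\log^2m\log c/(\log\log m)^3)$ when $\log^9m\le c\le m$
(Theorem~\ref{thm:lower}).
\end{itemize}
The first and third bounds are within $\log\log$ factors of the lower bound of
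\cite{AAABN}, which carries over to admission control by the reduction in
\cite{AAG}. The second and fourth match each other up to a factor
$(\log\log m)^3$. In particular, for $c=m$ the deterministic ratio of weighted
admission control is $(\log m)^{3-o(1)}$, while the randomized ratio is
$O(\log^2m)$. The separation needs both general costs and the online arrival
of the objects that can be paid for. By the first and third results, it
disappears when either is absent.

\medskip\noindent\textbf{Techniques.}
Our algorithms keep a counter for each request and reject the request when the
counter reaches a threshold. With equal thresholds this is the local ratio
rule of Bar-Yehuda and Even \cite{BE}. With random thresholds it is close to
the rounding of multiplicative weights in \cite{AAABN,BD}. The main point is
that the algorithm makes few counter updates, so its entire run has a short
description. We choose thresholds that are good for all short descriptions at
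once, using a potential in the style of weighted majority \cite{LW}.

General costs require a separate potential for each cost class, which loses a
logarithmic factor. For set cover we avoid the loss by showing that all the
classes share one entropy budget. This uses the mutual information bound for
adaptively selected statistics (see \cite{XR}). In both weighted results we
pass from adaptive adversaries to deterministic algorithms by the argument of
Ben-David, Borodin, Karp, Tardos and Wigderson \cite{BBKTW}.

The lower bound uses the hierarchy of costs in Meyerson's parking permit bound
\cite{Mey} and a version of the block construction of \cite{AAABN}. Its new
ingredient is a way to reuse the same edges at every level of the hierarchy.
The adversary groups the edges according to the algorithm's decisions at one
level, and designs the requests of the next level around these groups.

\section{Deterministic algorithm for unweighted admission control}
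\label{sec:unit}

We treat both problems as covering problems. There are $N$ \emph{rows}. Each
\emph{item} $i$ has a cost $p_i$ and belongs to some of the rows, and these
data are revealed when it arrives. We use the following notation.
\begin{itemize}
\item $A_j$ is the set of items of row $j$ that have arrived, and $r_j$ is the
current \emph{demand} of row $j$.
\item $C$ is the set of items \emph{bought} so far. Row $j$ is
\emph{violated} if $|C\cap A_j|<r_j$.
\item $O$ is an optimal solution for the whole input. It satisfies
$|O\cap A_j|\ge r_j$ at all times.
\item $d\ge2$ is an upper bound on the number of unbought items in a violated
row, and $D=\lceil\log_2d\rceil$.
\end{itemize}
In admission control the rows are the edges, the items are the requests,
buying means rejecting, and $r_e=|A_e|-c_e$. All violations are repaired before
the next arrival, so we may take $N=m$ and $d=c+1$. In set cover the rows are
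the elements and the items are the sets, all present from the start. There
$N=n$ and $d=m$.

If row $j$ is violated then $|O\cap A_j|>|C\cap A_j|$, and therefore
\begin{equation}\label{eq:surplus}
|(O\setminus C)\cap A_j|\ \ge\ 1+|(C\setminus O)\cap A_j| .
\end{equation}
A similar observation is used in \cite{BD}.

Assume in this section that all costs are $1$. When item $i$ arrives it gets a
counter $x_i=0$ and a threshold $\xi_i\in\{1,\dots,D\}$, whose choice is
described below. While there is a violated row, the algorithm takes the first
such row $j$ and performs a \emph{step}:
\begin{enumerate}
\item Increase $x_i$ by $1$ for every $i\in A_j$, whether bought or not.
\item Buy every item for which $x_i=\xi_i$.
\end{enumerate}

Let $\mu$ be the distribution on $\{1,\dots,D\}$ with
$\Pr[\xi\le\ell]=2^{\ell-D}$ for $1\le\ell\le D$. Writing $[\,\cdot\,]$ for an
indicator, define
\[
\varphi(x,\xi)=\tfrac13[x=\xi]-[x>\xi]-2^{-D}[x=1].
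\]

\begin{lemma}\label{lem:mgf}
For every integer $x\ge0$, $\E_{\xi\sim\mu}\,e^{\varphi(x,\xi)}\le1$.
\end{lemma}

\begin{proof}
The cases $x=0$ and $x>D$ are immediate. For $x=1$ the expectation is
\[
\bigl(1+2^{1-D}(e^{1/3}-1)\bigr)e^{-2^{-D}}\le(1+2^{-D})e^{-2^{-D}}\le1 .
\]
For $2\le x\le D$ we have $\Pr[\xi=x]=\Pr[\xi<x]$, and $e^{1/3}+e^{-1}<2$.
\end{proof}

We now choose the thresholds. Let $w$ be a finite sequence of rows, thought of
as a guess for the rows of all the steps, past and future. Suppose that item
$i$ arrives after $s_i$ steps. Let $x_i(w)$ be the number of positions $s>s_i$
of $w$ for which item $i$ belongs to the row $w_s$. This number is known when
$i$ arrives. Consider the potential function
\[
\Phi=\sum_w(2N)^{-|w|}\exp\Bigl(\sum_i\varphi(x_i(w),\xi_i)\Bigr),
\]
where $i$ runs over the items that have arrived. By Lemma~\ref{lem:mgf}, a
threshold drawn from $\mu$ for a new item does not increase $\Phi$ in
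expectation. The algorithm picks a threshold for which $\Phi$ does not
increase.

\begin{lemma}\label{lem:potential}
If the algorithm performs $T$ steps, then its final counters satisfy
$\sum_i\varphi(x_i,\xi_i)\le T\ln(2N)+\ln2$.
\end{lemma}

\begin{proof}
Initially $\Phi=\sum_{s\ge0}2^{-s}=2$, and $\Phi$ changes only when an item
arrives. So $\Phi\le2$ at the end. For the true sequence $w$ of rows we have
$|w|=T$ and $x_i(w)=x_i$ for every $i$. The term of $\Phi$ belonging to this
$w$ is at most $2$.
\end{proof}

The series defining $\Phi$ converges geometrically, so it can be evaluated to
any accuracy. Allowing the $i$th item to increase $\Phi$ by $2^{-i}$ makes the
choice computable, and only replaces $\ln2$ by $\ln3$.

\begin{theorem}\label{thm:unit}
The deterministic algorithm is $O(\log m\log c)$-competitive for unweighted
admission control.
\end{theorem}

\begin{proof}
If $O$ is empty then no step is performed, so assume that $|O|\ge1$. Let $z_i$
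be the number of steps whose row contains $i$ and which start when $i$ is
already bought. An item takes part in at most $D$ steps while it is unbought.
Summing \eqref{eq:surplus} over the steps gives
\[
T+\sum_{i\notin O}z_i\le D|O| .
\]
An item with $x_i>\xi_i$ has $z_i\ge1$, so there are at most $(D+1)|O|$ such
items. An item with $x_i=1$ was unbought at the start of its only step, so
there are at most $dT\le2^DT$ such items. By Lemma~\ref{lem:potential},
\[
\tfrac13\,|\{i:x_i=\xi_i\}|\le T\ln(2N)+\ln2+(D+1)|O|+T .
\]
The bought items are those with $x_i\ge\xi_i$. Their number is therefore
$O(D\log N)\cdot|O|$.
\end{proof}

\section{Deterministic algorithm for weighted admission control}
\label{sec:weighted}

We first assume that the costs lie in $\{1,2,4,\dots,2^{K-1}\}$ and that the
optimum is promised to be at most $\alpha$. The items of cost $2^k$ form
\emph{class} $k$. For a set $X$ of items, $p(X)$ denotes its cost. We describe
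a randomized algorithm and analyze it against an \emph{adaptive adversary}.
This is a deterministic strategy that sees all purchases, chooses the next
request accordingly, and keeps the promise. The solution $O$ may depend on the
whole run.

Put $\Lambda=4D+1$. In addition to $x_i$ and $\xi_i$, each item has an
\emph{age} $y_i$, initially $0$. A step on a violated row $j$ is now as follows.
\begin{enumerate}
\item Draw a fresh random $h\in\{0,\dots,K-1\}$ with $\Pr[h\ge k]=2^{-k}$.
\item Increase $x_i$ by $1$ for every $i\in A_j$ of class at most $h$. We say
that these items are \emph{hit}.
\item Increase $y_i$ by $1$ for every $i\in A_j\setminus C$.
\item Buy every item for which $x_i=\xi_i$ or $y_i=\Lambda p_i$.
\end{enumerate}
Given the past, an item $i$ of the row is hit with probability $1/p_i$. In
terms of the final counters, define
\[
G_k=\sum_{i\text{ in class }k}\varphi(x_i,\xi_i),\qquad G=\sum_k2^kG_k .
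\]

\begin{lemma}\label{lem:cost}
Suppose the thresholds are chosen without knowledge of future values of $h$.
Against every adaptive adversary, the number $T$ of steps is at most
$\Lambda\alpha$, and the expected cost is at most $3\,\E G+O(D\alpha)$.
\end{lemma}

\begin{proof}
Define $z_i$ as in Theorem~\ref{thm:unit}. Summing \eqref{eq:surplus} over the
steps gives, in every run,
\begin{equation}\label{eq:time}
T+\sum_{i\notin O}z_i\le\sum_{i\in O}y_i\le\Lambda\alpha .
\end{equation}
Consequently $\sum_iy_i\le d\Lambda\alpha$ and
$\sum_i\min\{z_i,p_i\}\le(\Lambda+1)\alpha$. We bound three sets of items.

Let $F$ be the set of items that were bought while $x_i<\xi_i$. Such an item
reached age $p_i$, and then took part in $4Dp_i$ more steps with fewer than $D$
hits. Apply Markov's inequality to $2^{-X}$, where $X$ counts the hits in these
steps, completed by independent trials if the run ends earlier. Given that age
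$p_i$ is reached, the probability that $i\in F$ is at most
\[
2^D\Bigl(1-\frac1{2p_i}\Bigr)^{4Dp_i}\le(2/e^2)^D\le1/d .
\]
The items that reach age $p_i$ cost at most $\sum_iy_i\le d\Lambda\alpha$ in
total. Hence $\E\,p(F)\le\Lambda\alpha$.

Let $H$ be the set of items with $x_i>\xi_i$. Each of them was hit after being
bought. Consider for each item the first $p_i$ steps in which it takes part
after being bought. The expected cost of the items hit in these steps is at
most $\E\sum_i\min\{z_i,p_i\}$. Every other item of $H$ has $z_i>p_i$, and such
items cost at most $\sum_i\min\{z_i,p_i\}$. Hence
$\E\,p(H)\le2(\Lambda+1)\alpha$.

Let $I$ be the set of items with $x_i=1$. Each of them lies in $F$ or was hit
while unbought. The expected cost of the items hit while unbought is at most
$\E\sum_iy_i$. Hence $2^{-D}\,\E\,p(I)\le2\Lambda\alpha$.

Every bought item lies in $F\cup H$ or has $x_i=\xi_i$. By the definition of
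$\varphi$, the items with $x_i=\xi_i$ cost exactly $3(G+p(H)+2^{-D}p(I))$. The
lemma follows.
\end{proof}

The next lemma is the finite case of a theorem of \cite{BBKTW}.

\begin{lemma}\label{lem:game}
Suppose that the number of requests is bounded, and that there are finitely
many possible requests and replies at each turn. If a randomized algorithm has
expected cost at most $\beta$ against every adaptive adversary, then some
deterministic algorithm always has cost at most $\beta$.
\end{lemma}

\begin{proof}
This is a finite game of perfect information. By backward induction, either the
algorithm has a strategy that always pays at most $\beta$, or the adversary has
a strategy that forces a larger cost against all replies. The latter would do
so for every outcome of the coins of the randomized algorithm, which is
impossible.
\end{proof}

\begin{theorem}\label{thm:weighted}
There is a deterministic $O(\log m\log c\log(mc))$-competitive algorithm for
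weighted admission control.
\end{theorem}

\begin{proof}
We begin with the usual doubling and cost truncation, as in \cite{AAG}. Accept
everything while the optimum is $0$. After that, let $\gamma$ be the least
power of two that is at least the current optimum. A \emph{phase} is a period
in which $\gamma$ is constant. The input of a phase consists of the requests
that are still accepted when it begins, presented again, followed by the new
requests. Its optimum is at most $\gamma$.

Requests of cost at most $\gamma/(mc)$ are rejected at once and removed from
this input. The optimum accepts at most $mc$ of them, so together they cost at
most $2\gamma$. Requests of cost more than $\gamma$ are accepted by the
optimum. We do not treat them as items, and their only effect is to raise
demands. Round the other costs up to powers of two and rescale. The costs then
lie in $\{1,\dots,2^{K-1}\}$ with $K=O(\log(mc))$, the value $\gamma$ becomes
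$2^{K-1}$, and the optimum is at most $\alpha=2^K$. Such an input has at most
$mc+\alpha$ requests, of finitely many types, so Lemma~\ref{lem:game} applies.

Run the randomized algorithm, choosing the thresholds of each class $k$ by a
separate copy of the potential $\Phi$. This copy involves only the items of
class $k$ and only the steps with $h\ge k$. If there are $T_k$ such steps, the
proof of Lemma~\ref{lem:potential} gives $G_k\le T_k\ln(2N)+\ln2$. Whether a
step takes place is independent of its value of $h$, so
$\E T_k=2^{-k}\E T\le2^{-k}\Lambda\alpha$. Therefore
\[
\E G\le K\Lambda\alpha\ln(2N)+\alpha\ln2 .
\]
By Lemmas~\ref{lem:cost} and~\ref{lem:game}, a deterministic algorithm handles
the phase at cost $O(KD\log N)\cdot\gamma$ in the original units. The values of
$\gamma$ over all phases sum to at most four times the final optimum.
\end{proof}

\section{Deterministic algorithm for online set cover with repetitions}
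\label{sec:cover}

The factor $K$ above arises because each class pays $\ln(2N)$ for the identity
of a row. When all the items are known in advance, the classes can share this
payment. We use the algorithm of Section~\ref{sec:weighted}, with all
thresholds drawn independently from $\mu$ at the start.

We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information, in
natural units. We need the Donsker--Varadhan inequality: for distributions
$\pi,\pi_0$ on a finite set and a real function $f$,
\begin{equation}\label{eq:dv}
\E_\pi f\le\mathrm{KL}(\pi\,\|\,\pi_0)+\ln\E_{\pi_0}e^f .
\end{equation}

\begin{lemma}\label{lem:entropy}
If all items are present from the start, then against every adaptive adversary
$\E G\le\Lambda\alpha\ln(N+1)$.
\end{lemma}

\begin{proof}
Let $T^*=\lfloor\Lambda\alpha\rfloor$, and let $\mathbf h=(h_1,\dots,h_{T^*})$
be the values drawn for the steps. Let $J_s$ be the row of step $s$, or a dummy
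symbol if the run has fewer than $s$ steps. Let $X_k$ be the vector of
thresholds of class $k$. The vectors $X_k$ and $\mathbf h$ are mutually
independent, and $J_s$ is a function of the thresholds and of $h_{<s}$.

Put $W_{k,s}=J_s$ if $h_s\ge k$, and $W_{k,s}=*$ otherwise. The sequence
$W_k=(W_{k,s})_s$ determines the final counters of class $k$. Fix these
counters and draw $X_k$ from its prior distribution. By Lemma~\ref{lem:mgf} the
expectation of $e^{G_k}$ is then at most $1$. Apply \eqref{eq:dv} to the
distribution of $X_k$ given $(W_k,X_{>k},\mathbf h)$, and average. This gives
\[
\E G_k\le\mathsf I(X_k;W_k\mid X_{>k},\mathbf h)
=\sum_{s=1}^{T^*}\mathsf I(X_k;W_{k,s}\mid X_{>k},\mathbf h,W_{k,<s}).
\]
For a fixed $\mathbf h$, the $s$th term is zero if $h_s<k$. Otherwise
$W_{k,s}=J_s$, and the term depends only on $h_{<s}$, because the thresholds and
$J_1,\dots,J_s$ do not depend on $h_{\ge s}$. Since $\Pr[h_s\ge k]=2^{-k}$,
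\begin{equation}\label{eq:info}
2^k\,\E G_k\le\sum_{s=1}^{T^*}\mathsf I(X_k;J_s\mid X_{>k},h_{<s},W_{k,<s}).
\end{equation}

Fix $s$. Put $\eta_k=\mathsf H(J_s\mid X_{>k},h_{<s},W_{k,<s})$ for
$0\le k<K$, and $\eta_{-1}=0$. For $k\ge1$, the pair $(h_{<s},W_{k-1,<s})$
determines $W_{k,<s}$. Conditioning does not increase entropy, so
\[
\mathsf H(J_s\mid X_{\ge k},h_{<s},W_{k,<s})\ge\eta_{k-1},
\]
and this holds trivially for $k=0$. Hence the $s$th term of \eqref{eq:info} is
at most $\eta_k-\eta_{k-1}$. The sum over $k$ telescopes to
$\eta_{K-1}\le\ln(N+1)$. Summing over $s$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:cover}
There is a deterministic $O(\log m\log n)$-competitive algorithm for weighted
online set cover with repetitions.
\end{theorem}

\begin{proof}
Choose all sets of cost zero and lower the demands accordingly. Scale the other
costs to be at least $1$ and round them up to powers of two, losing a factor of
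$2$. A feasible input has at most $mn$ requests. By Lemmas~\ref{lem:cost},
\ref{lem:game} and~\ref{lem:entropy}, for each $\alpha$ there is a
deterministic algorithm that pays $O(\alpha\log m\log n)$ on every input with
optimum at most $\alpha$.

Use the algorithm for the least power of two $\alpha$ that is at least the
current optimum. When $\alpha$ changes, run the new algorithm on the entire
input so far and add its sets to the cover. The cost bounds form a geometric
series.
\end{proof}

\section{Lower bound for weighted admission control}\label{sec:lower}

Fix a deterministic algorithm, a sufficiently large integer $t$, and an integer
$1\le b\le t$. We construct an input with $t^{O(t)}$ edges and capacity at most
$t^{9b}$ on which the ratio is $\Omega(bt^2)$.

Here is the idea. There are $t$ levels of costs. The algorithm is made to pay
for activity at all of them, while the optimum needs only one. Within that
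level the optimum gains another factor $bt$. To keep the algorithm paying, the
adversary needs rows in which the earlier purchases are of no help. It cannot
simply discard the rows containing bought items, since doing so at every level
would use up the rows. Instead it groups together rows that contain the
\emph{same} few bought items. The optimum buys those items too, once for the
whole group, and the demand is raised to cancel them. The items of the next
level are released only after the groups have been formed.

\medskip\noindent\textbf{The network.}
We use the parameters
\[
g=2t^4,\quad q=4g,\quad B=tq,\quad U=2bB,\quad Z=(b+1)bB,\quad
\nu=\binom{Z-1}{b},
\]
\[
a=\lceil2q\ln(4q\nu)\rceil,\qquad L=16a(2B+1)^{4t}.
\]
Note that $Z\le t^8$, $\nu\le t^{8b}$, $a=t^{O(1)}$ and $L=t^{O(t)}$.

The rows are $N$ vertex-disjoint edges $e_1,\dots,e_N$, where $N$ is bounded
below. For $j<j'$ we add a connecting edge from the head of $e_j$ to the tail
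of $e_{j'}$. There are at most $N^2$ edges, and each has capacity $t\nu$. An
item belonging to any nonempty set of rows can be \emph{released} as a simple
path through these rows. Items belonging to no row are not released. No row
will receive more than $t\nu$ items, so the connecting edges are never
overloaded.

To \emph{demand} $r\le t\nu$ in a row that has exactly $t\nu$ items, the
adversary sends $r$ requests consisting of that edge alone. Their cost exceeds
$t^3$ times the total cost of all the items that can be released. If the
algorithm rejects one of them, the adversary stops, and the ratio is at least
$t^3$. So we may assume that the algorithm buys $r$ items of the row.

\medskip\noindent\textbf{Labels and packs.}
Consider $\nu$ disjoint \emph{blocks} of $q$ items each. A \emph{label} is a
set with exactly one item from each block. For a set $S$ of items, let
$\bar S$ be the union of $S$ with all blocks that have more than half of their
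items in $S$. Then $|\bar S|\le2|S|$. An \emph{$S$-pack} is a collection of $a$
labels with two properties:
\begin{itemize}
\item All its labels have the same intersection with $\bar S$. This
intersection is called the \emph{core}, and it has at most $4t$ items.
\item Each item outside $\bar S$ lies in at most $a/g$ of its labels.
\end{itemize}

\begin{lemma}\label{lem:packs}
There is a list of $L$ labels which, for every $S$ with $|S|\le B$, contains
$L/(8a)$ $S$-packs occupying disjoint positions in the list.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly, and fix $S$. The expected size
of the intersection of a label with $\bar S$ is at most $2B/q=2t$. So this size
is at most $4t$ with probability at least $1/2$. By Hoeffding's inequality, at
least $L/3$ labels have this property, except with probability $e^{-L/18}$.
There are at most $(2B+1)^{4t}=L/(16a)$ possible intersections of size at most
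$4t$. We can therefore form $L/(4a)$ disjoint groups of $a$ labels, each with a
common intersection of size at most $4t$.

Condition on the intersections of all the labels with $\bar S$, and fix the
groups. The labels are still independent. An item outside $\bar S$ lies in a
block with at least $q/2$ items outside $\bar S$, so it belongs to a given
label with probability at most $2/q$. By the Chernoff bound, it belongs to more
than $4a/q=a/g$ labels of a group with probability at most
$e^{-2a/(3q)}\le1/(4q\nu)$. Thus each group is a pack with probability at least
$3/4$, independently of the others. At least half of the groups are packs,
except with probability $e^{-L/(32a)}$.

There are at most $(q\nu+1)^B=\exp(t^{O(1)})$ sets $S$, whereas
$L/(32a)\ge t^t$. A union bound completes the proof.
\end{proof}

A \emph{book} is a set of items with one block of $q$ items for each
$(b+1)$-subset $Y$ of $\{1,\dots,Z\}$. \emph{Page} $z$ of the book consists of
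the $\nu$ blocks with $z\in Y$. Each page is equipped with a copy of the list
from Lemma~\ref{lem:packs}. A page is \emph{clean} if none of its items has
been bought. An item lies on $b+1$ pages, so there is a clean page as long as
fewer than $bB$ items of the book have been bought.

\medskip\noindent\textbf{The adversary.}
The adversary maintains a complete $U$-ary tree of \emph{sources}, with the
root at level $t$ and the leaves at level $0$. Put
\[
p_k=(g/2)^k,\qquad R_k=(8aU^2Z)^{t-k},\qquad M_k=R_kL/(8a),
\]
so that $M_{k-1}=U^2ZLR_k$. A source at level $k$ holds an \emph{offer}, which
consists of $M_k$ disjoint sets of rows called \emph{candidates}. The adversary
may \emph{play} one candidate of the offer, after which the source makes a new
offer.

An offer at level $0$ consists of $M_0$ rows that have never been used, each
forming a candidate by itself. A source at level $k\ge1$ has an open book whose
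items cost $p_k$, a current page of that book, and a pointer that moves
cyclically through its children. It uses two operations.

\begin{itemize}
\item \emph{Opening a book.} From the current offer of each child, take
$M_{k-1}/U$ candidates that were not taken before. For each child, index them
by quadruples $(f,z,\lambda,u)$, where $1\le f\le U$, $z$ is a page, $\lambda$
is one of the $L$ labels of that page, and $1\le u\le R_k$. Each item of the
new book belongs to all rows of the candidates whose label contains it. The
current page is page $1$. Make the first offer from the book, and then release
its items.

\item \emph{Making the $f$th offer from the book.} Let $z$ be the current page
and $S$ the set of bought items on it. Take $L/(8a)$ disjoint $S$-packs. For
each pack and each $u\le R_k$, form one candidate. It is the union of the
candidates indexed $(f,z,\lambda,u)$, over the $a$ labels $\lambda$ of the pack
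and over the next $g$ children in the cyclic order. These $ga$ candidates are
its \emph{parts}.
\end{itemize}

A label used in an offer is \emph{alive} as long as it contains no bought item
outside $\bar S$, where $S$ is the set used when the offer was made. Otherwise
it is \emph{dead}. A candidate at level $k\ge1$ is played as follows.
\begin{enumerate}
\item Make a \emph{visit}. Take the next child and advance the pointer. Choose
a label of the candidate's pack, alive if possible, and play the part belonging
to this child and this label. The visit lasts until that play ends. It is
called alive or dead according to its label.
\item If this play has made $g$ visits, or if at least $g$ items of the book
have been bought since the offer was made, call the play \emph{complete} and go
to step~4.
\item If some visit in progress at a level above $k$ is dead, go to step~4.
Otherwise return to step~1.
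\item Count as one unit of \emph{work} each visit made by this source and each
purchase from its open book. If the work since the book was opened is at least
$bB$, close it and open a new book. Otherwise make the next offer from the same
book, first moving to a clean page if the work since the current page was
chosen is at least $B$.
\end{enumerate}
When a row is played at level $0$, one visit is in progress at each of the
levels $1,\dots,t$. If all of them are alive, the adversary demands in this row
one more than the total size of their $t$ cores. In either case the source then
makes a new offer.

The adversary initializes the sources from the leaves upward. It then plays a
candidate of the root $Q=U^tqt^3$ times.

\begin{lemma}\label{lem:valid}
The construction is well defined and uses $t^{O(t)}$ rows. Every book uses at
most $b$ pages, and has a clean page whenever it makes an offer. Every row
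receives at most $t\nu$ items. The items of a row played at level $0$ are
exactly those in the labels of the $t$ visits in progress.
\end{lemma}

\begin{proof}
When an offer is made, the work since the book was opened is less than $bB$,
and the work since the page was chosen is less than $B$. So a clean page
exists, and at most $b-1$ pages have been abandoned. The current page was clean
when chosen, so $|S|<B$ and Lemma~\ref{lem:packs} applies.

Every play makes at least one visit, so a book makes at most $bB\le U$ offers.
Since $bB+g\le U$, the $g$ children used in an offer have not been visited
since the book was opened. The parts therefore belong to their current offers.
Also, a child is visited at least once in any $U$ consecutive plays of its
parent. Thus at most $U$ books are opened while the child holds one offer, and
that offer has enough candidates for all of them.

A candidate is taken by at most one book and becomes a part of at most one
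candidate. By induction on the level, a row lies in at most one candidate of
each level during the entire run. It therefore receives the items of at most
one label per level. When it is played, these are the labels of the visits in
progress, and it receives no items afterwards.

Finally, there are at most $Qg^t$ plays at level $0$. The number of rows is at
most $M_0(U^t+Qg^t)=t^{O(t)}$.
\end{proof}

For $1\le k\le t$, let $V_k$ be the number of visits made by sources at level
$k$, and let $\beta_k$ be the number of items of level $k$ that the algorithm
buys. Put $V_{t+1}=Q$ and $V_0=\beta_0=0$. Then $V_{k+1}$ is the number of
plays at level $k$. The cost of the algorithm is $\Gamma=\sum_kp_k\beta_k$.

\begin{lemma}\label{lem:alg}
$\sum_{k=1}^{t+1}p_kV_k\le5\Gamma$.
\end{lemma}

\begin{proof}
We first show that at most $\beta_\ell$ visits at level $\ell$ are dead at some
time during their course. If a visit starts alive and dies, an item of the
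source's book is bought during the visit. If it starts dead, then all $a$
labels of the pack are dead. One purchase kills at most $a/g$ of them, so at
least $g$ items of the book have been bought since the offer. By step~2, this
is the first visit of its play, and these purchases precede the play. For each
source the time periods used in these two cases are pairwise disjoint. So
distinct dead visits are assigned distinct purchases.

Next, every play at level $0$ ends with a dead visit in progress. Indeed, if
all $t$ visits are alive, the demand forces the algorithm to own an item of the
row outside the cores, and this kills one of them.

Now consider the $V_k$ plays at level $k-1$. A complete play accounts for $g$
visits or $g$ purchases, so at most $(V_{k-1}+\beta_{k-1})/g$ plays are
complete. Every other play, including every play at level $0$, can be charged
to a dead visit $v$ in progress at some level $\ell\ge k$. A given $v$ is
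charged at most once for each $k$: after the charge, step~3 prevents the plays
inside $v$ from starting another visit. Hence, for $1\le k\le t+1$,
\[
V_k\le\sum_{\ell=k}^t\beta_\ell+\frac{V_{k-1}+\beta_{k-1}}{g}.
\]
Multiply by $p_k$ and sum over $k$, using $p_k/g=p_{k-1}/2$ and
$\sum_{k\le\ell}p_k\le2p_\ell$. The sum $\Sigma$ in the statement satisfies
$\Sigma\le2\Gamma+(\Sigma+\Gamma)/2$, as required.
\end{proof}

\begin{lemma}\label{lem:opt}
The optimum costs at most $31\Gamma/(bt^2)$.
\end{lemma}

\begin{proof}
We build a solution in two stages. First, buy the core of every candidate
played at the levels $1,\dots,t$. By Lemma~\ref{lem:alg} this costs at most
\[
4t\sum_{k=1}^tp_kV_{k+1}=\frac{8t}{g}\sum_{k=2}^{t+1}p_kV_k
\le\frac{20\Gamma}{t^3}.
\]

Second, use Lemma~\ref{lem:alg} to choose a level $1\le k\le t$ with
$p_k(V_k+\beta_k)\le6\Gamma/t$. For each book of this level, take a
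$(b+1)$-set $Y$ of pages that includes all the pages the book used, and also a
page that was clean at its last offer. Buy the $q$ items of block $Y$. None of
them had been bought by the algorithm at any offer from the book, so the block
is disjoint from all the corresponding sets $\bar S$. Every label on a used
page contains an item of this block. Thus in each row with a demand, our
solution contains the $t$ cores and one more item. It is therefore feasible.

At most $(V_k+\beta_k)/(bB)$ books of level $k$ were closed, and at most $U^t$
remain open. Since $B=tq$ and $p_{t+1}Q\le5\Gamma$, the second stage costs at
most
\[
qp_k\Bigl(\frac{V_k+\beta_k}{bB}+U^t\Bigr)
\le\frac{6\Gamma}{bt^2}+\frac{p_{t+1}Q}{t^3}
\le\frac{6\Gamma}{bt^2}+\frac{5\Gamma}{t^3}.
\]
The lemma follows because $b\le t$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $m$ be sufficiently large and let $\log^9m\le c\le m$. On networks with at
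most $m$ edges and capacities at most $c$, every deterministic algorithm for
weighted admission control has competitive ratio
\[
\Omega\Bigl(\frac{\log^2m\,\log c}{(\log\log m)^3}\Bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:valid}, the network has at most $t^{\kappa t}$ edges for an
absolute constant $\kappa$. Its capacity is $t\nu\le t^{9b}$. Take the largest
$t$ with $t^{\kappa t}\le m$, so that $t=\Theta(\log m/\log\log m)$. Put
\[
b=\min\bigl\{t,\ \lfloor\log c/(9\log t)\rfloor\bigr\}.
\]
The assumptions on $c$ give $b\ge1$ and $b=\Omega(\log c/\log\log m)$. We have
$\Gamma>0$ by Lemma~\ref{lem:alg}, and by Lemma~\ref{lem:opt} the ratio is at
least $bt^2/31$.
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The algorithms here evaluate a very large sum or solve a finite game. We
do not know whether a deterministic polynomial time algorithm can achieve a
polylogarithmic ratio, even for unweighted set cover with repetitions. In that
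case the only expensive part is the choice of the thresholds, which can be made
before the first request arrives.
\item Theorems~\ref{thm:weighted} and~\ref{thm:lower} differ by a factor
$(\log\log m)^3$. Closing this gap, and determining the ratio for capacities
outside the range of Theorem~\ref{thm:lower}, remain open.
\item Multiplying all costs by a common factor does not affect the lower bound.
It therefore also holds when the definition of the competitive ratio allows an
additive term depending on the network.
\end{itemize}

\end{document}
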